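\documentclass[aps,prl,twocolumn,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\B{{\scriptscriptstyle B}}

\begin{document}

\title{Mediated interaction between strongly coupled polarons\\ in a one-dimensional Bose gas of arbitrary interaction strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two static impurities coupled with strength $G$ to a one-dimensional Bose gas. Expansions in the boson interaction parameter $\gamma$ predict that they attract each other at every separation $r$. We derive exact upper and lower bounds on the induced interaction for arbitrary $\gamma$, $G$, and $r$. The bounds are given by the Bethe ansatz and differ by $O(1/G)$. They prove that at strong coupling the interaction is not monotonic for any $\gamma>0$: the number of its local minima grows at least linearly with $G$. At $\gamma\ll1$, a variational calculation attains the lower bound and expresses it through a Mathieu characteristic value. The result contains an oscillating term that the expansion around the Gross-Pitaevskii solution misses at every order. In a wide range of distances the corresponding force alternates in sign and exceeds the Casimir force by a factor of order $r/\xi$, where $\xi$ is the healing length.
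\end{abstract}
\maketitle

Objects immersed in a quantum medium exert long-range forces on each other in two familiar ways. They change the zero-point energy of its collective modes, which produces the smooth Casimir force. They also sense that the medium consists of discrete particles, which produces oscillating forces of the Ruderman-Kittel-Kasuya-Yosida type. The second mechanism is usually associated with fermions, and it is neglected for polarons in a weakly interacting Bose gas.

In one dimension, weakly coupled Bose polarons have an exponentially decaying mean-field attraction \cite{Recati} and a Casimir tail $1/r^3$ \cite{Schecter,Reichert}. The mean-field interaction at arbitrary coupling was found by Petkovi\'c and Ristivojevic \cite{PR} and by Will, Astrakharchik, and Fleischhauer \cite{Will}. Reference~\cite{PR} also gives the quantum contribution at $r\gg\xi$. It is attractive, and at strong coupling it equals $-\pi\hbar v/24r$ before crossing over to $1/r^3$. Here $v$ is the sound velocity. The case where only one of the couplings is weak was solved in Ref.~\cite{PR2}. The results of Refs.~\cite{PR,Will,PR2} require $\gamma\ll1$. Oscillating interactions, on the other hand, are known for fermions and hard-core bosons \cite{Recati,Fuchs,Wachter}. Strongly interacting bosons have also been studied numerically \cite{Breu}.

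In this paper we remove the restriction on $\gamma$ for strongly coupled impurities. Finite barriers spoil the Bethe ansatz solution of the Bose gas. We show, however, that the energy can be enclosed between the energies of two solvable problems, see Eq.~(\ref{main}). It follows that the induced force changes sign many times, however weakly the bosons interact. This part of the paper involves no approximation. We then turn to $\gamma\ll1$, where we calculate the oscillating force in closed form and describe how it gives way to the attraction of Ref.~\cite{PR}, see Table~\ref{tab}.

\begin{table}[b]
\caption{The force $F=-dU/dr$ at $\gamma\ll1$, $\widetilde G\gg1/\gamma$, and $r\gg\xi\ln(1/\gamma)$. Here $\widetilde G=G/\xi\mu$ and $\delta$ is a sawtooth function of $r$, with $|\delta|\le1/2$. The lower limit in the third line holds up to a logarithmic factor.}\label{tab}
\begin{ruledtabular}
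\begin{tabular}{lll}
Distance & Force & Source\\ \hline
$r\ll\gamma\xi\widetilde G$ & $-\mu\delta/r$ & this work\\
$r\sim\gamma\xi\widetilde G$ & Eq.~(\ref{Ffar}) & this work\\
$\gamma\xi\widetilde G\ll r\ll\xi\widetilde G$ & $-\pi\hbar v/24r^2$ & Ref.~\cite{PR}\\
$r\gg\xi\widetilde G$ & $-3\hbar v\xi^2\widetilde G^2/8\pi r^4$ & Ref.~\cite{PR}
\end{tabular}
\end{ruledtabular}
\end{table}

We consider bosons of mass $m$ with contact repulsion $g$ on a ring of length $L$, at zero temperature and chemical potential $\mu>0$. Two impurities with $G>0$ are placed at $x=0$ and $x=r$. In units $\hbar=2m=1$, the Hamiltonian is
\begin{align}\label{H}
H={}&\int dx\left[\partial_x\psi^\dagger\partial_x\psi+c\,\psi^{\dagger2}\psi^2-\mu\psi^\dagger\psi\right]\notag\\
&+\frac1a\left[\psi^\dagger(0)\psi(0)+\psi^\dagger(r)\psi(r)\right].
\end{align}
Here $c=mg/\hbar^2$, and the length $a=\hbar^2/2mG$ is small at strong coupling. The exact density, pressure, and Luttinger parameter of the uniform gas are $n$, $P$, and $K=\pi\hbar n/mv$. We also use $\gamma=c/n$, $\xi=\hbar/\sqrt{m\mu}$, and $\widetilde G=G/\xi\mu=\xi/2a$. If $\Omega_{\rm ring}$ is the ground-state energy of $H$, the induced interaction is
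\begin{align}\label{Udef}
U(r)=\Omega_{\rm ring}(r)+PL-2E^\B(G),
\end{align}
where $E^\B(G)$ is the energy of a single impurity. We omit terms that vanish at $L\to\infty$. We call the interval $0<x<r$ the dot, and the rest of the ring the reservoir.

The building block of our approach is a box of length $r$ with $N$ bosons and the boundary term $\psi^\dagger\psi/\alpha$ at each end. The case $\alpha=0$ corresponds to hard walls. For $\alpha\ge0$ the ground-state energy is $E_N^\alpha(r)=\sum_jk_j^2$, where $0<k_1<\dots<k_N$ is the unique solution of the Bethe equations \cite{Gaudin,vDE}
\begin{align}\label{Bethe}
&k_jr+2\arctan(\alpha k_j)\notag\\
&\quad+\sum_{l\ne j}\left[\varphi(k_j-k_l)+\varphi(k_j+k_l)\right]=\pi j,
\end{align}
with $\varphi(k)=\arctan(k/c)$. For hard walls we drop the superscript and define $\Omega_N=E_N-\mu N$, $P_N=-dE_N/dr$, and $\Omega(r)=\min_N\Omega_N(r)$. In a long box, $\Omega(\ell)+P\ell$ tends to the boundary energy $E^\B_\infty=E^\B(\infty)$ \cite{Gaudin,boundary}, as we also find below. Impenetrable impurities cut the ring into two boxes, so their interaction is
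\begin{align}\label{Uinf}
U_\infty(r)=Pr-E^\B_\infty+\Omega(r).
\end{align}
Since $E_N\ge N\pi^2/r^2$, the dot is empty at $r<\pi\xi/\sqrt2$. The linear potential of Refs.~\cite{PR,Will} is therefore exact there at any $\gamma$, with the slope $P$.

At finite $G$, bosons tunnel in and out of the dot. We introduce a symmetric tridiagonal matrix $J$, labeled by $N=0,1,\dots$, with the elements
\begin{align}\label{J}
J_{N,N}&=\Omega_N-2a(P+P_N),\notag\\
J_{N,N+1}&=-2a\sqrt{PP_{N+1}},
\end{align}
and denote its lowest eigenvalue by $\lambda(r)$. Our central result is that for any $\gamma$, any $G>0$, and $r>4a$,
\begin{align}\label{main}
Pr-E^\B_\infty+\lambda(r)\le U(r)-\Delta\le U_\infty(r).
\end{align}
The constant $\Delta=2E^\B_\infty-2E^\B(G)$ satisfies $0\le\Delta\le8aP$ and does not affect the force. A simpler lower bound holds at all $r$,
\begin{align}\label{simple}
U(r)-\Delta\ge U_\infty(r+4a)-8aP.
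\end{align}
The upper bound in Eq.~(\ref{main}) follows by using the ground state at $G=\infty$ as a trial state. For the lower bounds we need two properties of the box,
\begin{align}\label{two}
E_N^\alpha(r)\ge E_N(r+2\alpha)\ge E_N(r)-2\alpha P_N(r).
\end{align}

To prove the first inequality in Eq.~(\ref{two}), replace $\arctan(\alpha k_j)$ in Eq.~(\ref{Bethe}) by $\tau\arctan(\alpha k_j)+(1-\tau)\alpha k_j$. This interpolates between the hard-wall box of length $r+2\alpha$ at $\tau=0$ and the original problem at $\tau=1$. The Jacobian $M$ of the left-hand side is symmetric and obeys
\begin{align}\label{M}
w^TMw\ge r|w|^2+\sum_{j>l}\sum_\pm\varphi'(k_j\pm k_l)(w_j\pm w_l)^2,
\end{align}
with equality at $\alpha=0$. As in the argument of Yang and Yang \cite{YY}, the left-hand side of Eq.~(\ref{Bethe}) is thus the gradient of a strictly convex function. That function is invariant under permutations and sign changes of the $k_j$, so the solution remains unique, positive, and ordered. The off-diagonal elements $M_{jl}=\varphi'(k_j+k_l)-\varphi'(k_j-k_l)$ are then negative. Hence all elements of $M^{-1}=\int_0^\infty ds\,e^{-sM}$ are nonnegative. Differentiation of the Bethe equations gives
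\begin{align}
\frac{dk_j}{d\tau}=2\sum_l(M^{-1})_{jl}\left[\alpha k_l-\arctan(\alpha k_l)\right]\ge0,
\end{align}
and the inequality follows.

The second inequality in Eq.~(\ref{two}) holds if $E_N(r)$ is convex. Set $\alpha=0$ and let $u=-dk/dr=M^{-1}k$. Differentiating Eq.~(\ref{Bethe}) twice and contracting it with $u$ determines $k\cdot d^2k/dr^2$, which leads to
\begin{align}\label{convex}
\frac{d^2E_N}{dr^2}=6|u|^2-2\sum_{j>l}\sum_\pm\varphi''(k_j\pm k_l)(u_j\pm u_l)^3.
\end{align}
Since $\varphi''(k)<0$ at $k>0$, it suffices to show that $u$ lies in the cone $0\le u_1\le\dots\le u_N$. We write $u=\int_0^\infty ds\,w(s)$, where $dw/ds=-Mw$ and $w(0)=k$ is in the cone. On the face $w_1=0$ we have $dw_1/ds\ge0$, because $M_{1l}<0$ for $l>1$. On the face $w_j=w_{j-1}$,
\begin{align}
&\frac{d}{ds}(w_j-w_{j-1})\notag\\
&\quad=\sum_l\left[\varphi'(k_{j-1}-k_l)-\varphi'(k_j-k_l)\right](w_j-w_l).
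\end{align}
Here $k_{-l}=-k_l$, $w_{-l}=-w_l$, and $l$ runs over $\pm1,\dots,\pm N$ except $\pm j$ and $\pm(j-1)$. Both factors are nonnegative at $l<j-1$ and nonpositive at $l>j$. The flow therefore cannot leave the cone, which proves Eq.~(\ref{two}).

We can now derive the lower bounds. Decompose a state of the ring as $\Psi=\sum_N\Psi_N$, where $\Psi_N$ has $N$ bosons in the dot. The energy from the first line of Eq.~(\ref{H}) is a sum over $N$ and over the two regions. A boson located at an impurity can be assigned to either region, since continuity of the wavefunction means
\begin{align}\label{cont}
\psi(-0)\Psi_N=\psi(+0)\Psi_{N+1},
\end{align}
and similarly at $x=r$. The impurity energy is the sum of the squared norms of these vectors, divided by $a$. For arbitrary numbers $t_N>0$ we split the coupling as
\begin{align}\label{split}
\frac1a=\frac{1}{a(1+t_N)}+\frac{1}{a(1+1/t_N)}.
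\end{align}
We attach the first part to the left-hand side of Eq.~(\ref{cont}) and the second part to its right-hand side. The energy of $\Psi_N$ is now that of two independent boxes, with $\alpha=a(1+t_N)$ in the reservoir and $\alpha_N=a(1+1/t_{N-1})$ in the dot. Dropping the constraint (\ref{cont}) can only lower the minimum. After applying the first inequality (\ref{two}) to the reservoir, we obtain
\begin{align}\label{inf}
\Omega_{\rm ring}\ge\inf_N\big[&E_N^{\alpha_N}(r)-\mu N\notag\\
&+\Omega\big(L-r+2a(1+t_N)\big)\big].
\end{align}
The last box is longer than $L-r$ for all $N$, so $\Omega(\ell)\simeq-P\ell+E^\B_\infty$ holds for it uniformly. The choice $t_N=1$ together with Eq.~(\ref{two}) gives Eq.~(\ref{simple}). For a single impurity the same splitting gives $E^\B_\infty-4aP\le E^\B(G)\le E^\B_\infty$, which is the bound on $\Delta$.

For general $t_N$, Eqs.~(\ref{two}) and (\ref{inf}) show that $U-\Delta-Pr+E^\B_\infty$ is not smaller than
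\begin{align}\label{Barta}
\inf_N\left[J_{N,N}-2aPt_N-2aP_N/t_{N-1}\right],
\end{align}
where the last term is absent at $N=0$. The product $r^2E_N$ is a nondecreasing function of $cr$, so $P_N\le2E_N/r$. Moreover, $E_N/N\to\infty$ at large $N$. At $r>4a$ the matrix $J$ is therefore bounded from below and has a discrete spectrum. Its off-diagonal elements are negative, so its ground state $f_N$ is positive. As in Barta's inequality \cite{Barta}, we use this eigenvector to make all terms equal. With
\begin{align}
t_N=\sqrt{\frac{P_{N+1}}{P}}\,\frac{f_{N+1}}{f_N},
\end{align}
the bracket in Eq.~(\ref{Barta}) is $(Jf)_N/f_N=\lambda$ for every $N$. This completes the proof of Eq.~(\ref{main}).

Let us evaluate the bounds at long distances and fixed $\gamma$, using the standard finite-size analysis of the Bethe equations \cite{KBI}. We set $k_0=0$ and introduce
\begin{align}
\pi z(k)=kr+\sum_{l=-N}^N\varphi(k-k_l)-\varphi(k)-\varphi(2k).
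\end{align}
This odd function obeys $z(k_j)=j$ and $\pi z'\ge r-2/c$. For $N=O(r)$ its derivatives are $O(r)$. Define $\Lambda$ by $z(\Lambda)=N+1/2$, and for an even function $h$ define $\hat h$ by
\begin{align}\label{dress}
\hat h(k)-\frac1\pi\int_{-\Lambda}^\Lambda dk'\,\varphi'(k-k')\hat h(k')=h(k).
\end{align}
We write $\hat h=Z$ for $h=1$ and $\hat h=\varepsilon$ for $h=k^2-\mu$. Replacing the sum in $z'$ by an integral gives $z'=rZ/\pi+O(1)$. We sum Eq.~(\ref{dress}) over the $k_l$, express the sum of kernels through $z'$, and apply the midpoint Euler-Maclaurin formula to $\sum_l\hat h(k_l)$. The integrals of $\hat hz'$ cancel, leaving
\begin{align}\label{EM}
\sum_{l=-N}^Nh(k_l)={}&\int_{-\Lambda}^\Lambda dk\,\hat h(k)\left[\frac r\pi-\beta(k)\right]\notag\\
&-\frac{\pi\hat h'(\Lambda)}{12rZ(\Lambda)}+O(r^{-2}),
\end{align}
where $\pi\beta(k)=\varphi'(k)+2\varphi'(2k)$. For our two choices of $h$ the left-hand side is $2N+1$ and $2\Omega_N-\mu$.

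The extensive part of $\Omega_N$ has its unique minimum at the Fermi rapidity $\Lambda=Q$, where $\varepsilon(Q)=0$. At this point $2\pi n=\int Z\,dk$, $2\pi P=-\int\varepsilon\,dk$, $K=Z(Q)^2$, and $v=\varepsilon'(Q)/Z(Q)$ \cite{KBI}. Equation (\ref{dress}) implies that $\partial_\Lambda\hat h$ is proportional to $\hat h(\Lambda)$ and that $\partial_\Lambda\int\hat h\,dk=2\hat h(\Lambda)Z(\Lambda)$. Expanding at $\Lambda-Q=O(1/r)$, we find
\begin{align}
N&=nr+\nu+\frac{rK}{\pi}(\Lambda-Q)+O(r^{-1}),\notag\\
\Omega_N&=E^\B_\infty-Pr+\frac{rvK}{2\pi}(\Lambda-Q)^2-\frac{\pi v}{24r}+O(r^{-2}),\notag
\end{align}
with $2E^\B_\infty=\mu-\int_{-Q}^Q\beta\varepsilon\,dk$ and $2\nu=-1-\int_{-Q}^Q\beta Z\,dk$. Minimization over integer $N$ yields
\begin{align}\label{saw}
U_\infty(r)=\frac{\pi\hbar v}{r}\left(\frac{\delta^2}{2K}-\frac1{24}\right)+O(r^{-2}).
\end{align}
Here $\delta$ is the difference between $nr+\nu$ and the nearest integer. The first term is the charging energy of the dot. It appears because the dot cannot hold a fraction of a boson. Such a term is known for fermionic Luttinger liquids \cite{Kane,Fuchs}. At $\gamma\to\infty$ we have $K=1$ and $\nu=-1/2$, and Eq.~(\ref{saw}) becomes the free-fermion result of Ref.~\cite{Recati}.

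For bosons, $K>1$ and a finite barrier becomes transparent at low energies \cite{Kane}. Equation (\ref{saw}) alone thus does not tell us whether the oscillations survive at finite $G$. The bounds show that they do. Let $r_j=(j-\nu)/n$ and $r_j^\pm=r_j\pm1/2n-4a$, with $8na<1$. Using the upper bound at $r_j$ and Eq.~(\ref{simple}) at $r_j^\pm$, we obtain
\begin{align}\label{depth}
U(r_j^\pm)-U(r_j)\ge\frac{\pi\hbar v}{8Kr_j}-8aP-O(r_j^{-2}).
\end{align}
The remainder does not depend on $G$. Hence for any $\gamma>0$ and $0<\eta<1$ there is a length $R$, independent of $G$, such that $U$ has a local minimum between $r_j^-$ and $r_j^+$ whenever
\begin{align}\label{rstar}
R<r_j<(1-\eta)r_*,\qquad r_*=\frac{m^2v^2G}{32\hbar^2nP}.
\end{align}
The force is repulsive in a part of each such interval. The number of minima is at least $[1-o(1)]nr_*$ at large $G$, which is linear in $G$.

We next show that the lower bound (\ref{main}) is attained at weak interaction. From here on the treatment is an asymptotic calculation rather than an exact one, since we use Bogoliubov theory for the matrix elements. We take $\gamma\to0$ at fixed $an^2r$, so that the tunneling energy $aP$ is comparable to the charging energy $g/r$. The ratio $r/\xi>\pi/\sqrt2$ is either fixed or grows at most as a power of $1/\gamma$. In this limit $K\simeq\pi/\sqrt\gamma$, $\mu\simeq gn$, $P\simeq gn^2/2$, and $na\lesssim\sqrt\gamma$.

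Let $\Phi$ be a low-energy state at $G=\infty$. Denote by $b_i$ and $d_i$ the derivatives of $\psi$ at the impurity $i=1,2$, taken into the reservoir and into the dot, respectively. We add to $\Phi$ the component $\sum_i\int dx\,\chi_i(x)\psi^\dagger(x)\Xi_i$, where $\chi_i$ is a bump of width of order $\xi$ that equals one at the impurity. Integration by parts gives the energy change $\sum_i[\|\Xi_i\|^2/a-2\,\mathrm{Re}\langle\Xi_i|b_i+d_i|\Phi\rangle]$. It is minimal at $\Xi_i=a(b_i+d_i)\Phi$. The trial energy is then the expectation value in $\Phi$ of
\begin{align}\label{Heff}
H_{\rm eff}=H_{G=\infty}-a\sum_{i=1,2}(b_i+d_i)^\dagger(b_i+d_i).
\end{align}
We have omitted the bulk energy of the added component, of order $a^2P/\xi$, and its overlap with $\Phi$, of order $na$. Both give relative corrections of at most $O(\sqrt\gamma)$. Let $|N\rangle$ be the ground state of the dot, chosen positive. The Hellmann-Feynman theorem for a displacement of the wall gives exactly $\langle N|d_i^\dagger d_i|N\rangle=P_N$, and likewise $\langle b_i^\dagger b_i\rangle=P$. The diagonal elements of $J$ are thus those of first-order perturbation theory.

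For the off-diagonal elements we need the weight of excited states in $d_i|N+1\rangle$. In Bogoliubov theory this weight is $\sum_k|v_k'(0)|^2/|\psi_0'(0)|^2$, where $\psi_0$ is the condensate. Near an isolated wall, in units $\xi=\mu=1$, the modes are the odd modes of a dark soliton \cite{Dziarmaga},
\begin{align}
u_k,v_k\propto\mathrm{Im}\,e^{ikx}\left[(k^2\pm2\omega)\left(\frac k2+i\tanh x\right)+\frac{k}{\cosh^2x}\right].\notag
\end{align}
Here $k=2\sinh\vartheta$ and $\omega=\sinh2\vartheta$. After normalization, the weight is $K^{-1}\int d\vartheta\,e^{-4\vartheta}/\sinh\vartheta$. It converges at large $k$. In the dot the modes have $k\gtrsim1/r$, which cuts off the logarithm at small $k$. Therefore
\begin{align}\label{dot}
\langle N|d_i|N+1\rangle=\sqrt{P_{N+1}}\left[1-O\!\left(\frac{1+\ln(r/\xi)}{K}\right)\right].
\end{align}

In the infinite reservoir the same logarithm diverges, and $\langle b_i\rangle=0$ in the ground state. We use instead a Gaussian trial state \cite{FZ} in which the phase $\theta$ of $b_i\simeq\sqrt Pe^{i\theta}$ is weakly pinned to zero at both ends. It is the ground state with the added term $K\omega_0\theta^2/2\pi$, which changes the propagator of the boundary phase from $\pi/K|\omega|$ to $\pi/K(|\omega|+\omega_0)$. Then $\langle\theta^2\rangle\simeq K^{-1}\ln(\mu/\omega_0)$ and
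\begin{align}\label{lead}
\langle b_i\rangle=\sqrt P\left[1-O\!\left(\frac{\ln(\mu/\omega_0)}{K}\right)\right].
\end{align}
Measured with the unpinned Hamiltonian, the excess energy of this state per end is
\begin{align}\label{cost}
\int_0^\infty\frac{d\omega}{2\pi}\left[\ln\left(1+\frac{\omega_0}{\omega}\right)-\frac{\omega_0}{\omega+\omega_0}\right]=\frac{\omega_0}{2\pi}.
\end{align}
We choose $\omega_0=g/rK$ and take for $\Phi$ the product of this state and $\sum_Nf_N|N\rangle$. Equations (\ref{Heff})--(\ref{cost}) and $\langle b_i^\dagger b_i\rangle\ge|\langle b_i\rangle|^2$ give an upper bound in which the dot contributes $f^TJf=\lambda$. Combined with the exact lower bound, this yields
\begin{align}\label{match}
U(r)-\Delta=Pr-E^\B_\infty+\lambda(r)+O\!\left(\frac gr\sqrt\gamma\ln\frac1\gamma\right).
\end{align}
The same pinned state for one impurity gives $\Delta=8aP$ to this accuracy.

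It remains to find $\lambda$. The dot contains many bosons, while $f_N$ is concentrated on a few values of $N$. The expansion of $E_N$ in $1/N$ at fixed $gN$ is smooth in $N$. We can thus write $\Omega_N=\Omega_{N_g}+E_C(N-N_g)^2/2$ and $P_N=P_D$, where $N_g(r)$ is the minimizer over real $N$. The omitted terms change $\lambda$ by $O(\sqrt\gamma\,g/r)$. The coefficients follow from the Gross-Pitaevskii solution in the box,
\begin{align}
\psi_0(x)=\sqrt{\frac{2pn}{1+p}}\,\mathrm{sn}\!\left(\sqrt{\frac{2}{1+p}}\frac x\xi;p\right).
\end{align}
In terms of the complete elliptic integrals $\mathsf K$ and $\mathsf E$, the parameter $p$ is fixed by $r=\xi\sqrt{2(1+p)}\,\mathsf K(p)$, and
\begin{gather}\label{coef}
N_g\simeq2n\xi\sqrt{\frac{2}{1+p}}\left[\mathsf K(p)-\mathsf E(p)\right],\notag\\
P_D=\frac{4pP}{(1+p)^2},\qquad E_C=\frac{2\mu}{N_g+rN_g'}.
\end{gather}
Here $N_g'=dN_g/dr$. For $E_C=(\partial N_g/\partial\mu)^{-1}$ we used that $N_g/\sqrt\mu$ depends only on $r\sqrt\mu$. Equation (\ref{coef}) determines the amplitude and the period of the oscillations. Their phase is fixed by Eq.~(\ref{Bethe}), as $N_g=N+1/2$ where $\Omega_N=\Omega_{N+1}$.

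The eigenvalue problem for $J$ now becomes
\begin{align}\label{rec}
4(N-y)^2f_N-q(f_{N+1}+f_{N-1})=Af_N,
\end{align}
with $y=N_g$ and $q=16a\sqrt{PP_D}/E_C$. This is the Fourier form of the Mathieu equation, familiar from the Cooper-pair box \cite{Koch} and its atomic analog \cite{Averin}. Its lowest eigenvalue $A(y,q)$ is the lowest characteristic value with exponent $2y$ \cite{DLMF}. It is even in $y$, has unit period, and increases strictly for $0<y<1/2$. We arrive at
\begin{align}\label{UM}
U(r)=U_0(r)+2a(3P-P_D)+\frac{E_C}{8}A(N_g,q),
\end{align}
with the error shown in Eq.~(\ref{match}). The smooth part $U_0=Pr-E^\B_\infty+\Omega_{N_g}$ treats $N$ as continuous. It is what the expansion around the Gross-Pitaevskii solution gives at $G=\infty$. At $r\gg\xi$, it is $U_0\simeq-32P\xi e^{-2r/\xi}-\pi\hbar v/24r$ \cite{PR}.

To obtain the force, we must check that the error in Eq.~(\ref{UM}) stays small upon differentiation. Displace one impurity by $s$, using a smooth change of coordinates that is rigid near both impurities and has strain of order $s/r$ over a length of order $r$. The kinetic and interaction energy densities are $O(P)$. The deformed ground state, used as a trial state, therefore gives
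\begin{align}
U(r+s)\le U(r)-F(r)s+O(Ps^2/r).
\end{align}
Taking both signs of $s$ encloses $F$ between two difference quotients of $U$. For $|s|=\gamma^{1/4}/n$, the resulting uncertainty in $F$ is $o(\mu/r)$. In the last two terms of Eq.~(\ref{UM}) only $N_g$ varies on the short scale $1/n$. Thus
\begin{align}\label{F}
F(r)=-U_0'(r)-\frac{\mu N_g'\,\partial_yA(N_g,q)}{4(N_g+rN_g')}+o\!\left(\frac\mu r\right).
\end{align}
The oscillating energy is smaller than the Casimir energy by a factor of order $\sqrt\gamma$, so the potential of Ref.~\cite{PR} is correct at its own order. Its derivative, however, is not the force. Already at $r\sim\xi$, the second term of Eq.~(\ref{F}) is of the same order in $\gamma$ as the entire Bogoliubov contribution.

At $r\gg\xi\ln(1/\gamma)$ the mean-field force is negligible, while $N_g=nr+\nu$, $E_C=g/r$, and $P_D=P$. The Casimir force $-\pi\mu\xi/24r^2$ is smaller than $\mu/r$ by the factor $\xi/r$. The leading force is then purely oscillatory,
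\begin{align}\label{Ffar}
F(r)=-\frac{\mu}{8r}\,\partial_yA(nr+\nu,q),\qquad q=\frac{4r}{\gamma\xi\widetilde G}.
\end{align}
At $q\to0$ we have $A=4\delta^2$ and $F=-\mu\delta/r$, in agreement with Eq.~(\ref{saw}). The amplitude of this force is $12r/\pi\xi$ times the Casimir force. At $q\gg1$, the known width of the lowest Mathieu band \cite{DLMF} gives
\begin{align}\label{tail}
F(r)\simeq-4\sqrt{2\pi}\,\frac\mu r\,q^{3/4}e^{-4\sqrt q}\sin\left[2\pi(nr+\nu)\right].
\end{align}
Since $q\propto1/\gamma$, this term has no expansion in powers of $\gamma$. Comparing it with the Casimir force, we estimate that monotonic attraction sets in at $4\sqrt q\approx\ln(r/\xi)$.

The limit of large $q$ also provides a check. There $A\simeq-2q+2\sqrt q$, and Eq.~(\ref{UM}) reduces to
\begin{align}\label{check}
U(r)\simeq-\frac{\pi\hbar v}{24r}+\frac{\hbar v}{2\sqrt{r\xi\widetilde G}}.
\end{align}
The scattering calculation of Ref.~\cite{PR} gives $U=(\hbar v/4\pi r)\int_0^\infty d\zeta\ln[1-\zeta^2e^{-\zeta}/(\zeta+\sigma)^2]$ with $\sigma=2r/\xi\widetilde G$. At $\sigma\ll\zeta\ll1$ the argument of the logarithm is $\zeta(1+2\sigma/\zeta^2)$. The integral is therefore $-\pi^2/6+\pi\sqrt{2\sigma}$ at small $\sigma$, which reproduces both terms of Eq.~(\ref{check}).

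In conclusion, the exact bounds (\ref{main}) and (\ref{simple}) determine the interaction between two static polarons to within $O(1/G)$ at any strength of the boson repulsion. They imply that the interaction has a sequence of minima, one per interparticle spacing, up to distances at least proportional to $G$. At $\gamma\ll1$ the lower bound is attained and gives the force (\ref{F}), which adds the length $\gamma\xi\widetilde G$ and a regime of alternating attraction and repulsion to the picture of Ref.~\cite{PR}. The bounds do not resolve the interaction at $r\gg r_*$, and the crossover at $\gamma\gtrsim1$ remains open. For sufficiently heavy mobile impurities, at temperatures below the well depth (\ref{depth}), the minima suggest a family of metastable bipolarons labeled by the number of bosons trapped between them.

\begin{thebibliography}{99}
\bibitem{Recati} A. Recati, J. N. Fuchs, C. S. Pe\c{c}a, and W. Zwerger, Phys. Rev. A \textbf{72}, 023616 (2005).
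\bibitem{Schecter} M. Schecter and A. Kamenev, Phys. Rev. Lett. \textbf{112}, 155301 (2014).
\bibitem{Reichert} B. Reichert, Z. Ristivojevic, and A. Petkovi\'c, New J. Phys. \textbf{21}, 053024 (2019).
\bibitem{PR} A. Petkovi\'c and Z. Ristivojevic, Mediated interaction between polarons in a one-dimensional Bose gas, arXiv:2103.08772.
\bibitem{Will} M. Will, G. E. Astrakharchik, and M. Fleischhauer, Phys. Rev. Lett. \textbf{127}, 103401 (2021).
\bibitem{PR2} A. Petkovi\'c and Z. Ristivojevic, The density of a one-dimensional Bose gas far from an impurity, arXiv:2308.15130.
\bibitem{Fuchs} J. N. Fuchs, A. Recati, and W. Zwerger, Oscillating Casimir force between impurities in one-dimensional Fermi liquids, arXiv:cond-mat/0610659.
\bibitem{Wachter} P. W\"achter, V. Meden, and K. Sch\"onhammer, Indirect forces between impurities in one-dimensional quantum liquids, arXiv:cond-mat/0703128.
\bibitem{Breu} D. Breu, E. Vidal Marcos, M. Will, and M. Fleischhauer, arXiv:2408.11549.
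\bibitem{Gaudin} M. Gaudin, Phys. Rev. A \textbf{4}, 386 (1971).
\bibitem{vDE} J. F. van Diejen and E. Emsiz, Commun. Math. Phys. \textbf{350}, 1017 (2017).
\bibitem{boundary} B. Reichert, G. E. Astrakharchik, A. Petkovi\'c, and Z. Ristivojevic, Phys. Rev. Lett. \textbf{123}, 250602 (2019).
\bibitem{YY} C. N. Yang and C. P. Yang, J. Math. Phys. \textbf{10}, 1115 (1969).
\bibitem{Barta} J. Barta, C. R. Acad. Sci. Paris \textbf{204}, 472 (1937).
\bibitem{KBI} V. E. Korepin, N. M. Bogoliubov, and A. G. Izergin, \emph{Quantum Inverse Scattering Method and Correlation Functions} (Cambridge University Press, 1993), Chap.~I.
\bibitem{Kane} C. L. Kane and M. P. A. Fisher, Phys. Rev. B \textbf{46}, 15233 (1992).
\bibitem{Dziarmaga} J. Dziarmaga, Phys. Rev. A \textbf{70}, 063616 (2004).
\bibitem{FZ} M. P. A. Fisher and W. Zwerger, Phys. Rev. B \textbf{32}, 6190 (1985).
\bibitem{Koch} J. Koch \emph{et al.}, Phys. Rev. A \textbf{76}, 042319 (2007).
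\bibitem{Averin} D. V. Averin, T. Bergeman, P. R. Hosur, and C. Bruder, The single-atom box: bosonic staircase and effects of parity, arXiv:0802.3687.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Secs.~28.2, 28.8, and 28.12.
\end{thebibliography}

\end{document}
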